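# A short proof of exponential mixing for the 2D stochastic Navier–Stokes equations with random coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Prato and Debussche studied the 2D Navier–Stokes equations driven by white noise and an independent stationary process. They showed that the conditional law of the solution converges exponentially fast to an evolutionary system of measures. We prove this from one Girsanov transformation on a unit time interval and two scalar recursions. The proof uses no gradient estimate, irreducibility, return times, iterated coupling or compactness, and it needs a weaker condition on the noise. An independent last section gives short proofs of the three general theorems of their paper.

## 1. The theorem

### Setting

Let $\mathcal O\subset\mathbb R^2$ be a bounded smooth domain. Let $V\subset H$ be the usual spaces of divergence-free fields for the Dirichlet problem, $A$ the positive Stokes operator, and $B$ the Navier–Stokes nonlinearity. Write $|v|$ for the norm of $H$ and $\|v\|=|A^{1/2}v|$. We use the standard relations

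$$
\lambda_1|v|^2\le\|v\|^2,\qquad \langle B(u,v),v\rangle=0,\qquad |\langle B(v,u),v\rangle|\le c_0\|u\|\,|v|\,\|v\|. \tag{1}
$$

Consider

$$
dX+(AX+B(X,X))\,dt=g(X,Y_t)\,dt+\sqrt C\,dW,\qquad X_s=x. \tag{2}
$$

Here $W$ is a cylindrical Wiener process on $H$. The *environment* $Y$ is an independent, continuous, stationary process in a separable Hilbert space $K$. We realize $Y$ on $C(\mathbb R;K)$, with shifts $\theta_t$ and completed filtration $\mathcal G_t=\sigma(Y_r:r\le t)$. The symbols $\mathbb P,\mathbb E$ refer to $W$, and $\widetilde{\mathbb P},\widetilde{\mathbb E}$ to $Y$.

For a fixed environment, let $P_{s,t}(x,\cdot)$ be the law of $X_t$. It is measurable in $(x,Y|_{[s,t]})$, weakly continuous in $t$, and satisfies

$$
P_{s,r}P_{r,t}=P_{s,t},\qquad P_{s,t}\circ\theta_r=P_{s+r,t+r}. \tag{3}
$$

An **evolutionary system** is a family $(\mu_t)_{t\in\mathbb R}$ of $\mathcal G_t$-measurable random probability measures on $H$ such that:

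- almost surely, $\mu_sP_{s,t}=\mu_t$ for all $s\le t$;
- for each $t$, $\mu_t=\mu_0\circ\theta_t$ almost surely.

In [1] the shift relation is required only for almost every pair of times. This is equivalent. By weak continuity, the $r$ for which $\mu_{s+r}=\mu_s\circ\theta_r$ a.s. for every $s$ form a subgroup of $\mathbb R$ of full measure, hence all of $\mathbb R$.

We write
$$
d_{TV}(\mu,\mu')=\sup_\Gamma\big(\mu(\Gamma)-\mu'(\Gamma)\big)=(\mu-\mu')^\pm(H).
$$
Markov kernels do not increase this distance.

The hypotheses are as follows.

**(G)** The map $g:H\times K\to H$ is Borel, and
$$
|g(x,y)|^2\le L(1+|y|^2),\qquad |g(x,y)-g(x',y)|\le L(1+|y|^2)|x-x'|.
$$

**(N)** $\operatorname{Tr}C<\infty$, and for some $\beta,N>0$ we have $|A^{-\beta}v|^2\le N|\sqrt C\,v|^2$ for all $v\in H$.

**(Y)** $\widetilde{\mathbb E}|Y_0|^2<\infty$, and for some $\kappa_1,\kappa_2>0$,
$$
\widetilde{\mathbb E}\big(|Y_t|^2\mid\mathcal G_s\big)\le e^{-\kappa_1(t-s)}|Y_s|^2+\kappa_2\qquad(s\le t).
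$$

**Theorem 1.** *Under (G), (N) and (Y), equation (2) has a unique evolutionary system $(\mu_t)$. There are constants $c,\gamma>0$ such that, for all $x\in H$ and $s\le t$,*

$$
\widetilde{\mathbb E}\,d_{TV}(\delta_xP_{s,t},\mu_t)\le c\,(1+|x|^2)\,e^{-\gamma(t-s)}. \tag{4}
$$

*For each $s$ and $x$ there is a random variable $\Xi_{s,x}$, with $\widetilde{\mathbb E}\,\Xi_{s,x}\le c(1+|x|^2)$, such that almost surely*

$$
d_{TV}(\delta_xP_{s,t},\mu_t)\le \Xi_{s,x}\,e^{-\gamma(t-s)/2}\qquad\text{for all }t\ge s. \tag{5}
$$

For bounded Borel $\varphi$ we have $|P_{s,t}\varphi(x)-\mu_t(\varphi)|\le2\|\varphi\|_\infty\, d_{TV}(\delta_xP_{s,t},\mu_t)$. Thus (4) and (5) give both conclusions of [1, Theorem 7.8].

### Comparison of hypotheses

Condition (Y) and the growth bound in (G) are (7.3) and (7.9) of [1]. Lipschitz continuity of $g$ in $x$ is the condition given in [1, §1] for well-posedness, although it is not repeated in §7 there. We allow the Lipschitz constant to grow with $y$.

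The noise condition (7.8) of [1] requires that $\operatorname{Tr}C<\infty$ and that $C^{-1/2}A^{-1/2}$ be bounded. Taking adjoints gives (N) with $\beta=1/2$.

Allowing other values of $\beta$ matters, because **the condition printed in [1] cannot be satisfied**. Indeed, the Stokes eigenvalues obey $\lambda_k\le ck$: apply the min–max principle to $n^2$ disjointly supported copies of one test field, scaled by $1/n$. So $\beta=1/2$ forces $\operatorname{Tr}C\ge N^{-1}\sum\lambda_k^{-1}=\infty$.

Our proof does not use this observation and is the same for every $\beta$. It covers, for example, $C=A^{-2\beta}$ for all $\beta>1/2$.

### Previous work

The only proof of this theorem that I know is the one in [1]. It has five stages:

1. Krylov–Bogoliubov and disintegration on a space of histories.
2. Exponential moments of return times.
3. A gradient estimate for $P_{s,t}$.
4. A lower bound for the probability of reaching a small ball.
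5. An iterated maximal coupling.

The details of stages 2–5 are referred to the time-periodic paper [2].

Without an environment, exponential convergence in total variation was proved by Goldys and Maslowski [3]. Generalized couplings give rates in a Wasserstein distance [4]. Liu, Lu, Shi and Wang [5] recently extended that method to ergodic environments, using random distances, Birkhoff's theorem and block counting. They allow degenerate noise, but their conclusion is an almost sure Wasserstein bound, which gives neither (4) nor (5).

Abstract results of Doeblin or Harris type are available both for homogeneous chains [6] and in random environments [7, 8]. They take a small-set condition as a hypothesis. Using them in [1] would therefore still leave stages 3 and 4.

### What is new

- **Lemma 2 replaces stages 3 and 4.** A feedback proportional to $(1-t)^{-p}C(X-X')$ makes solutions from arbitrary initial points meet at time 1. The control is bounded, and only the basic energy estimate is needed.
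- **Lemma 3 replaces stages 2 and 5** by two linear inequalities between numbers. It applies to random initial laws, so it also constructs $\mu_t$ and removes stage 1.
- The theorem holds for every $\beta$, and $Y$ need not be Markov.

The underlying ideas have known sources. Girsanov's theorem with a feedback that blows up at the terminal time is Wang's coupling by change of measure [9]. Feedback couplings for fluid equations appear in [4] and the works cited there. Lemma 3 adapts the weighted-norm argument of Hairer and Mattingly [6], and the construction of $\mu_t$ by backward iteration follows Kifer [7]. No result of [1]–[9] is used below.

### Standard tools

Besides Girsanov's theorem for a bounded drift, we use only the usual well-posedness theory, in the following form (see [10, Chapters 4 and 5]).

On a bounded time interval, replace $g(x,Y_t)$ in (2) by a progressively measurable force $G(t,x)$. Assume that $G$ is Lipschitz in $x$ with a deterministic constant and that $\mathbb E\int|G(t,0)|^4dt<\infty$. Then there is a unique solution with paths in $C(H)\cap L^2(V)$. It has bounded fourth moments and obeys Itô's formula for $|X|^2$. If $G$ is deterministic, the solution is Markov and its law does not depend on the stochastic basis.

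Put $w_t=1+|Y_t|^2$ and $c_1=\operatorname{Tr}C+L/\lambda_1$. Itô's formula, (1) and (G) give $\frac d{dt}\mathbb E|X_t|^2+\mathbb E\|X_t\|^2\le c_1w_t$. Hence, in every environment,

$$
\mathbb E\int_s^t\|X_r\|^2dr\le|x|^2+c_1\int_s^tw_r\,dr, \tag{6}
$$

$$
\mathbb E|X_t|^2\le e^{-\lambda_1(t-s)}|x|^2+c_1\int_s^te^{-\lambda_1(t-r)}w_r\,dr. \tag{7}
$$

## 2. Overlap in one step

**Lemma 2.** *For every $R>0$ there is a deterministic $\varepsilon\in(0,1)$ such that*
$$
|x|^2+|x'|^2+\int_s^{s+1}w_r\,dr\le R\quad\Longrightarrow\quad d_{TV}(\delta_xP_{s,s+1},\delta_{x'}P_{s,s+1})\le1-\varepsilon .
$$

*Proof.* Fix the environment, take $s=0$, and put $p=1+2\beta$. For all $a,\ell>0$ we have $\ell\le a+\ell^pa^{-2\beta}$, as one sees by considering $a\ge\ell$ and $a<\ell$. Applying this to the eigenvalues of $A$ and using (N) gives

$$
\ell|v|^2\le\|v\|^2+N\ell^p|\sqrt C\,v|^2\qquad(v\in V,\ \ell>0). \tag{8}
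$$

Let $X$ solve (2) from $x$. Set $M=2(1+c_1)R$ and
$$
\tau=1\wedge\inf\Big\{t:\int_0^t\|X_r\|^2dr>M\Big\}.
$$
By (6) and Markov's inequality, $\mathbb P(\tau<1)\le1/2$.

On $[0,1)$, let $X'$ solve (2) from $x'$, with $dW$ replaced by $dW+u_t\,dt$, where
$$
u_t=\tfrac N2\,\ell_t^{\,p}\,\mathbf 1_{\{t<\tau\}}\sqrt C\,(X_t-X'_t),\qquad \ell_t=\frac{2p}{1-t}.
$$
On each interval $[0,T]$ with $T<1$ this adds a Lipschitz force, so $X'$ is well defined.

The difference $v=X-X'$ satisfies
$$
\dot v+Av+B(v,X)+B(X',v)=g(X,Y)-g(X',Y)-\sqrt C\,u .
$$
For $t<\tau$, relations (1) and (G) give
$$
\begin{aligned}
\frac d{dt}|v|^2+2\|v\|^2+N\ell_t^{\,p}|\sqrt C\,v|^2
&\le2c_0\|X\|\,|v|\,\|v\|+2Lw_t|v|^2\\
&\le\|v\|^2+\big(c_0^2\|X\|^2+2Lw_t\big)|v|^2 .
\end{aligned}
$$
By (8), it follows that $\frac d{dt}|v|^2\le(-\ell_t+c_0^2\|X\|^2+2Lw_t)|v|^2$. Gronwall's lemma yields

$$
|v_t|^2\le2R\,e^{c_0^2M+2LR}\,(1-t)^{2p}\qquad(t<\tau). \tag{9}
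$$

This decay cancels the growth of $\ell_t^{\,p}$. Therefore $|u_t|\le U$ on $[0,1)$, where $U$ depends only on $R$ and the constants of the equation.

Let
$$
Z=\exp\Big(-\int_0^1\langle u,dW\rangle-\tfrac12\int_0^1|u|^2dt\Big).
$$
Since $|u|\le U$, we have $\mathbb EZ^{-1}\le e^{U^2}$. By Girsanov's theorem, $W+\int_0^\cdot u\,dt$ is a cylindrical Wiener process under the equivalent probability $Z\,d\mathbb P$.

Under this probability, $X'$ solves the original equation. So $X'$ extends continuously to $t=1$, and
$$
\mathbb E\big[Z\,\mathbf 1_\Gamma(X'_1)\big]=P_{0,1}(x',\Gamma)
$$
for every Borel set $\Gamma$. By (9), $X'_1=X_1$ on $\{\tau=1\}$. The Cauchy–Schwarz inequality now gives
$$
P_{0,1}(x,\Gamma)\le\tfrac12+\mathbb P(X'_1\in\Gamma)\le\tfrac12+\big(e^{U^2}P_{0,1}(x',\Gamma)\big)^{1/2}.
$$

Take $\varepsilon=e^{-U^2}/16$. Either $P_{0,1}(x',\Gamma)\ge\varepsilon$, or the last display gives $P_{0,1}(x,\Gamma)\le3/4$. In both cases $P_{0,1}(x,\Gamma)-P_{0,1}(x',\Gamma)\le1-\varepsilon$. ∎

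## 3. Contraction

For a positive measure $\mu$, write $m(\mu)=\int|x|^2\,\mu(dx)$.

**Lemma 3.** *There are $c,\gamma>0$ such that, for all $s\le t$ and all $\mathcal G_s$-measurable random probability measures $\mu,\mu'$,*
$$
\widetilde{\mathbb E}\,d_{TV}(\mu P_{s,t},\mu'P_{s,t})\le c\,e^{-\gamma(t-s)}\big(1+\widetilde{\mathbb E}\,m(\mu)+\widetilde{\mathbb E}\,m(\mu')\big).
$$

*Proof.* By stationarity, take $s=0$. Put
$$
\sigma_n=(\mu-\mu')P_{0,n},\qquad D_n=\sigma_n^\pm(H),\qquad E_n=m(|\sigma_n|),\qquad I_n=\int_n^{n+1}w_r\,dr .
$$
The variables $D_n$ and $E_n$ are $\mathcal G_n$-measurable, because $\sigma^+(\Gamma)=\sup_\Lambda\sigma(\Gamma\cap\Lambda)$ with $\Lambda$ ranging over a countable generating algebra. Also $D_{n+1}\le D_n$.

*Estimates in a fixed environment.* Let $R>0$, to be chosen below, and take $\varepsilon$ from Lemma 2. For all $x,x'\in H$,
$$
d_{TV}(\delta_xP_{n,n+1},\delta_{x'}P_{n,n+1})\le1-\varepsilon+\frac\varepsilon R\big(|x|^2+|x'|^2+I_n\big),
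$$
since the right side exceeds 1 whenever Lemma 2 does not apply. Integrate this against $D_n^{-1}\sigma_n^+\otimes\sigma_n^-$, whose marginals are $\sigma_n^+$ and $\sigma_n^-$. We obtain

$$
D_{n+1}\le(1-\varepsilon)D_n+\frac\varepsilon R\,(E_n+I_nD_n), \tag{10}
$$

which is also true when $D_n=0$. Since $|\sigma_{n+1}|\le|\sigma_n|P_{n,n+1}$, estimate (7) gives

$$
E_{n+1}\le e^{-\lambda_1}E_n+2c_1I_nD_n. \tag{11}
$$

*Averaging.* With $k=1+\kappa_2$, condition (Y) gives

$$
\widetilde{\mathbb E}(w_{n+1}\mid\mathcal G_n)\le e^{-\kappa_1}w_n+k,\qquad \widetilde{\mathbb E}(I_n\mid\mathcal G_n)\le kw_n. \tag{12}
$$

Fix $q$ with $\max(e^{-\lambda_1},e^{-\kappa_1})<q<1$. Then fix $\alpha\ge k$ so large that $2c_1k+\alpha e^{-\kappa_1}\le q\alpha$. Neither choice depends on $R$. Set
$$
a_n=\widetilde{\mathbb E}D_n,\qquad b_n=\widetilde{\mathbb E}(E_n+\alpha w_nD_n).
$$
From (10)–(12) and $D_{n+1}\le D_n$ we get
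$$
a_{n+1}\le(1-\varepsilon)a_n+\frac\varepsilon R\,b_n,\qquad b_{n+1}\le q\,b_n+\alpha k\,a_n .
$$

Choose $R=4\alpha k/(1-q)$ and put $\eta=\varepsilon/(2\alpha k)$. Then
$$
a_{n+1}+\eta b_{n+1}\le\Big(1-\frac\varepsilon2\Big)a_n+\frac{1+q}2\,\eta b_n\le e^{-\gamma}(a_n+\eta b_n),
$$
where $e^{-\gamma}=\max\{1-\varepsilon/2,(1+q)/2\}<1$.

Finally, $a_0\le1$ and $b_0\le\widetilde{\mathbb E}\big(m(\mu)+m(\mu')+\alpha w_0\big)$. This proves the claim for integer $t$. The distance is nonincreasing in $t$, so the claim holds for all $t$ after enlarging $c$. ∎

## 4. Proof of Theorem 1

The constant $c$ may change from line to line.

**Existence.** By (7), $\widetilde{\mathbb E}\,m(\delta_0P_{r,s})\le m_*:=c_1\widetilde{\mathbb E}w_0/\lambda_1$ for all $r\le s$. Lemma 3, applied to $\delta_0P_{r,s}$ and $\delta_0$, gives

$$
\widetilde{\mathbb E}\,d_{TV}(\delta_0P_{r,t},\delta_0P_{s,t})\le c\,e^{-\gamma(t-s)}\qquad(r\le s\le t). \tag{13}
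$$

Hence, almost surely,
$$
\sum_{n\ge -t}d_{TV}(\delta_0P_{-n-1,t},\delta_0P_{-n,t})<\infty
$$
for every integer $t$. Since kernels do not increase $d_{TV}$, the same holds for every real $t$.

So, outside one null set, the limit $\mu_t=\lim_n\delta_0P_{-n,t}$ exists in total variation for all $t$. It is $\mathcal G_t$-measurable, and $\mu_sP_{s,t}=\mu_t$ by (3). Fatou's lemma gives $\widetilde{\mathbb E}\,m(\mu_t)\le m_*$.

By (13), $\delta_0P_{s,t}\to\mu_t$ in probability as $s\to-\infty$ through real values. Therefore $\mu_0\circ\theta_t=\lim_n\delta_0P_{t-n,t}=\mu_t$ almost surely. Thus $(\mu_t)$ is an evolutionary system.

**Estimate (4).** Apply Lemma 3 to $\delta_x$ and $\mu_s$.

**Estimate (5).** The function $\Delta(t)=d_{TV}(\delta_xP_{s,t},\mu_t)$ is nonincreasing. Hence (5) holds with
$$
\Xi_{s,x}=\sum_{n\ge0}e^{\gamma(n+1)/2}\Delta(s+n).
$$
By (4), $\widetilde{\mathbb E}\,\Xi_{s,x}\le c(1+|x|^2)$.

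**Uniqueness.** Let $(\mu'_t)$ be any evolutionary system, with no moment assumption. Move the mass of $\mu'_s$ outside the ball $\{|x|\le r\}$ to the origin, and apply Lemma 3 to the resulting measure and $\mu_s$. By stationarity,
$$
\widetilde{\mathbb E}\,d_{TV}(\mu'_t,\mu_t)\le\widetilde{\mathbb E}\,\mu'_0(|x|>r)+c\,(1+r^2+m_*)\,e^{-\gamma(t-s)}.
$$
Let $s\to-\infty$, and then $r\to\infty$. ∎

## 5. The general theorems of Da Prato and Debussche

This section is independent of Sections 2–4. It proves the other three theorems of [1], numbered 3.2, 5.3 and 6.6 there.

Now $H$ is any separable Hilbert space. The $P_{s,t}$ are any random kernels satisfying (3) and the measurability and continuity stated with it. The environment $Y$ is a stationary Markov process.

Let $h_t=Y_{t+\cdot}|_{(-\infty,0]}$ be the history, which generates $\mathcal G_t$, and let $\lambda$ be its law. Let $Q_t$ be the semigroup of the homogeneous Markov process $(X_t,h_t)$.

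The second marginal of a $Q$-invariant probability is invariant for the history process. It is therefore the law of the past of a stationary version of $Y$, which we may take as the environment. If $Y$ has a unique invariant law, this marginal must be $\lambda$, because a stationary Markov process is determined by its transition function and its one-time law.

**Theorem 4** (cf. [1, Theorem 3.2] and its converse). *The relation $\mu_t=\nu_{h_t}$ a.s. defines a bijection between $Q$-invariant probabilities $\nu(dx,dh)=\nu_h(dx)\lambda(dh)$ and evolutionary systems.*

*Proof.* For bounded Borel $\varphi$ and $\psi$,
$$
(\nu Q_t)(\varphi\otimes\psi)=\widetilde{\mathbb E}\big[\psi(h_t)\,(\nu_{h_0}P_{0,t})(\varphi)\big],\qquad
\nu(\varphi\otimes\psi)=\widetilde{\mathbb E}\big[\psi(h_t)\,\nu_{h_t}(\varphi)\big].
$$
Both random measures are functions of $h_t$. By uniqueness of disintegration and stationarity, $\nu$ is invariant if and only if

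$$
\nu_{h_s}P_{s,t}=\nu_{h_t}\quad\text{a.s., for each }s\le t. \tag{14}
$$

An evolutionary system has $\mu_0=\nu_{h_0}$ for some kernel $\nu_h$, because $\mu_0$ is $\mathcal G_0$-measurable. Shifting gives $\mu_t=\nu_{h_t}$ a.s., and (14) follows.

Conversely, assume (14) and put $\mu_t=\nu_{h_{\lfloor t\rfloor}}P_{\lfloor t\rfloor,t}$. Then $\mu_t=\nu_{h_t}$ a.s. for each $t$. On the single almost sure event where (14) holds for all integers, (3) gives $\mu_sP_{s,t}=\mu_t$ for all real $s\le t$. ∎

We next recall the asymptotic strong Feller property of [11], in the form used in [1]. Let $d_n$ be continuous pseudo-metrics increasing to $\mathbf 1_{x\ne y}$, and put
$$
\mathcal W_n(\mu,\mu')=\sup\big\{\mu(f)-\mu'(f):\ |f(x)-f(y)|\le d_n(x,y)\text{ for all }x,y\big\}.
$$
The kernels are *asymptotically strong Feller at $x_0$* if, for some such $d_n$ and some $t_n>0$,
$$
\lim_{r\to0}\limsup_{n\to\infty}\widetilde{\mathbb E}S_{n,r}=0,\qquad\text{where } S_{n,r}=\sup_{|y-x_0|<r}\mathcal W_n(\delta_{x_0}P_{0,t_n},\delta_yP_{0,t_n}).
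$$

If $\mu\perp\mu'$, then $\mathcal W_n(\mu,\mu')\to1$. To see this, take disjoint compact sets $F,F'$ carrying almost all the mass of $\mu,\mu'$, and test with $f=d_n(\cdot,F')$. Dini's theorem gives $d_n\to1$ uniformly on $F\times F'$.

**Theorem 5** (cf. [1, Theorems 5.3 and 6.6]). *There is at most one evolutionary system under either of the following conditions.*

1. *Almost surely, the measures $P_{0,1}(x,\cdot)$, $x\in H$, are mutually equivalent.*
2. *The kernels are asymptotically strong Feller at a point $x_0$, and every evolutionary system has $x_0\in\operatorname{supp}\mu_0$ almost surely.*

*If, in addition, $Y$ has a unique invariant law, then $Q$ has at most one invariant probability, which is ergodic if it exists.*

*Proof.* We adapt the classical fact that the Jordan parts of an invariant signed measure are invariant.

Let $(\mu_t)$ and $(\mu'_t)$ be evolutionary systems. Put $\sigma_t=\mu_t-\mu'_t$ and $D_t=\sigma_t^\pm(H)$. The process $D_t$ is nonincreasing and has constant expectation. So it is almost surely constant in $t$; call its value $D$.

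Minimality of the Jordan decomposition gives $\sigma_t^\pm\le\sigma_s^\pm P_{s,t}$. Both sides have mass $D$, so they are equal.

The event $E=\{D>0\}$ belongs to every $\mathcal G_t$ and is shift-invariant up to null sets. Define $\rho_t^\pm=\sigma_t^\pm/D$ on $E$, and $\rho_t^\pm=\mu_t$ off $E$. These are two evolutionary systems, mutually singular on $E$. It remains to show that $\widetilde{\mathbb P}(E)=0$.

Under condition 1, both measures $\rho_1^\pm=\rho_0^\pm P_{0,1}$ are equivalent to $P_{0,1}(0,\cdot)$. They cannot be singular, so $E$ is null.

Under condition 2, let $O$ be the open ball of radius $r$ about $x_0$. Then $a=\rho_0^+(O)\rho_0^-(O)>0$ almost surely. For a test function $f$ in the definition of $\mathcal W_n$, the difference $P_{0,t_n}f(x)-P_{0,t_n}f(y)$ is at most 1 everywhere and at most $2S_{n,r}$ on $O\times O$. Integrating against $\rho_0^+\otimes\rho_0^-$ gives
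$$
\mathcal W_n(\rho_{t_n}^+,\rho_{t_n}^-)\le1-a\,(1-2S_{n,r})^+.
$$
By stationarity and singularity on $E$,
$$
\widetilde{\mathbb E}\big[\mathbf 1_E\,a\,(1-2S_{n,r})^+\big]\le\widetilde{\mathbb E}\big[\mathbf 1_E\big(1-\mathcal W_n(\rho_0^+,\rho_0^-)\big)\big]\longrightarrow0 .
$$
Since $a>0$ does not depend on $n$, the bounded variables $\mathbf 1_E(1-2S_{n,r})^+$ tend to 0 in probability, hence in mean. Therefore $\widetilde{\mathbb P}(E)\le2\limsup_n\widetilde{\mathbb E}S_{n,r}$. Letting $r\to0$ gives $\widetilde{\mathbb P}(E)=0$.

The last assertion follows from Theorem 4. A unique invariant probability is extremal, hence ergodic. ∎

The existence wording in [1, Theorem 5.3] presupposes an invariant probability for $Q$, as in §3 of that paper. Theorem 4 then supplies the evolutionary system. Condition 1 alone cannot give existence, as Brownian motion shows.
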